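\documentclass[11pt,reqno]{amsart}
\usepackage{graphicx,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\qmatrix}{\mathcal{O}_q(\mathcal{M}_{m,n}(\K))}
\newcommand{\mat}{\mathcal{M}_{m,n}(\Z)}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\Le}{\reflectbox{\textnormal{L}}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{Generators of $\cH$-primes by degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casteels proved that, over an infinite field $\K$ and for $q$ not a root of unity, the quantum minors in a torus-invariant prime ideal of $\qmatrix$ form a Gr\"obner basis. This settled a conjecture of Goodearl and Lenagan. We give a short proof of his theorem, including its version for the intermediate algebras of Cauchon's deleting derivations algorithm.

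The quotient by such a prime embeds in a quantum torus. Given a monomial that is not divisible by the leading term of a minor in the ideal, we write down a grading of the torus in which its image has larger degree than the image of any smaller monomial with the same row and column sums. The monomial therefore cannot be the leading term of an element of the ideal.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Casteels \cite[Theorem 4.4.1]{paths} on Gr\"obner bases for the torus-invariant prime ideals of the algebra $\qmatrix$ of quantum matrices.

Suppose that $q$ is not a root of unity. By the stratification theory of Goodearl and Letzter \cite{GL}, the prime spectrum of $\qmatrix$ is organized around finitely many \emph{$\cH$-primes}, the primes that are invariant under rescaling rows and columns. Cauchon \cite{cauchon1,cauchon2} indexed these by diagrams and embedded each quotient in a quantum torus. His method passes through a sequence of algebras $R^{(1)},\dots,R^{(mn)}$ leading from a quantum affine space to $\qmatrix$.

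Goodearl and Lenagan conjectured that $\cH$-primes are generated by quantum minors, and proved this up to size $3\times3$ \cite{gl1,gl2}. Launois \cite{launois} proved it for $\K=\mathbb C$ and transcendental $q$. His result was extended to all fields of characteristic zero in \cite{gll}, and Yakimov \cite{yakimov} obtained it under the same hypotheses by representation theory. Casteels \cite{paths} removed the restrictions on the characteristic and on transcendence by showing that the minors form a Gr\"obner basis. That theorem was later used in the study of the quantum Grassmannian by Launois, Lenagan and Nolan \cite{lln}. We know of no proof of it other than the original. For commutative determinantal ideals, related theorems are due to Sturmfels \cite{sturmfels}, Knutson and Miller \cite{km}, and Woo and Yong \cite{wy}; we do not use them.

The proof in \cite{paths} is an induction along the sequence $R^{(t)}$. It follows lexicographic expressions through each step of Cauchon's algorithm, and the inductive step consists of five claims, the longest of which builds two interlocking systems of disjoint paths. Here we work in a single $R^{(t)}$ and argue directly. From the support of a monomial we define, by a one-line recursion, a set $F_p$ of white squares for each position $p$ of the diagram. If one of these sets is too small, the recursion exhibits a minor in the ideal whose leading term divides the monomial. Otherwise the indicator functions of the $F_p$ grade the quantum torus, and a comparison of degrees shows that the monomial is not the leading term of any element of the ideal. The combinatorial content is one exchange property, Lemma~\ref{exchange}. We never need to commute one path weight past another.

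Several ideas are borrowed. The description of the generators as sums over paths is due to Casteels \cite{casteels,paths}, and uses graphs introduced by Postnikov \cite{postnikov}. The paths $P_u$ constructed below are relatives of the suprema of path systems in \cite{paths}. Proposition~\ref{vanishing} is a consequence of the quantum Lindstr\"om lemma \cite{casteels,dk}, although we prove it by a rank argument instead. Detecting leading terms by a valuation on a parametrization is a standard device of tropical geometry \cite{ms}. What we add is the grading that makes this device work here.

Apart from basic facts on monomial bases, the proof takes two results from the literature: Cauchon's theorem (Theorem~\ref{cauchon}) and the quantum Laplace expansion~\eqref{laplace}. No result of \cite{casteels} or \cite{paths} is assumed. Section~\ref{sec:basics} recalls the algebras, Section~\ref{sec:paths} sets up paths, and Section~\ref{sec:gens} proves the theorem. An appendix indexes the notation.

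\section{Quantum Matrices}\label{sec:basics}

The following conventions hold throughout.
\begin{itemize}
\item $\K$ is an infinite field, $q\in\K^*$ is not a root of unity, and $[k]=\{1,\dots,k\}$.
\item A \emph{coordinate} is an element $u=(\row u,\col u)$ of $[m]\times[n]$, pictured as a position in a matrix.
\item For $u,v\in\Z^2$, we write $u\le v$ if $\row u\le\row v$ and $\col u\le\col v$, and $u\ll v$ if both inequalities are strict. The componentwise maximum is $u\vee v$.
\item The words \emph{earlier} and \emph{later} refer to the lexicographic order on coordinates, which reads the rows from top to bottom and each row from left to right.
\item $[p\le u]$ equals $1$ if $p\le u$ and $0$ otherwise, and similarly for other conditions.
\end{itemize}

\subsection{The Algebras $R^{(t)}$}

For $t\in[mn]$, let $\Lambda=\Lambda_t$ be the set of the $t$ earliest coordinates. If $v\in\Lambda$, then every coordinate $u\le v$ is in $\Lambda$, and so is every coordinate in a higher row than $v$.

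\begin{defn}
The $\K$-algebra $R^{(t)}$ has one generator $x_u$ for each coordinate $u$. For $u$ earlier than $v$, the relations are
\[
x_ux_v=\begin{cases}
q\,x_vx_u&\text{if $u,v$ share a row or a column,}\\
x_vx_u+(q-q^{-1})x_{i,l}x_{k,j}&\text{if $u=(i,j)\ll v=(k,l)$ and $v\in\Lambda$,}\\
x_vx_u&\text{otherwise.}
\end{cases}
\]
In particular $R^{(mn)}=\qmatrix$.
\end{defn}

For a matrix $M\in\mat$ with nonnegative entries, $\bx^M$ is the product of the $x_u^{M_u}$ taken in lexicographic order. These \emph{monomials} form a basis of $R^{(t)}$, which is an iterated Ore extension of $\K$. The algebra is graded by $\Z^{m+n}$, with $\bx^M$ placed according to the row and column sums of $M$. The torus $\cH=(\K^*)^{m+n}$ acts by rescaling the rows and columns of $[x_{i,j}]$, and an \emph{$\cH$-prime} is an invariant prime ideal.

\subsection{Deleting Derivations and $\cH$-Primes}

\begin{defn}
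Let $B$ be a set of coordinates, called \emph{black}, the others being \emph{white}. Then $B$ is a \emph{Cauchon diagram} if no black coordinate has both a white coordinate above it in its column and a white coordinate to its left in its row. Equivalently, the white coordinates are closed under $\vee$.
\end{defn}

Let $T_B$ be the quantum torus with generators $z_v^{\pm1}$ for white $v$, where $z_uz_v=qz_vz_u$ if $u$ is earlier than $v$ in the same row or column, and all other pairs commute. It is a Noetherian domain, and the ordered Laurent monomials in the $z_v$ form a basis.

Define $m\times n$ matrices $X^{(1)},\dots,X^{(mn)}$ over $T_B$ as follows. The entry $X^{(1)}_u$ is $z_u$ for white $u$ and $0$ for black $u$. For $t>1$, let $(r,s)$ be the latest coordinate of $\Lambda_t$ and put
\begin{equation}\label{restore}
X^{(t)}_{i,j}=X^{(t-1)}_{i,j}+X^{(t-1)}_{i,s}\,z_{r,s}^{-1}\,X^{(t-1)}_{r,j}
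\qquad\text{if $(r,s)$ is white and $(i,j)\ll(r,s)$,}
\end{equation}
and $X^{(t)}_{i,j}=X^{(t-1)}_{i,j}$ otherwise. This is the deleting derivations algorithm run backwards.

\begin{thm}[Cauchon {\cite[Section 5.4]{cauchon1}, \cite[Section 3]{cauchon2}}; see also \cite{gll}]\label{cauchon}
For every Cauchon diagram $B$ and every $t\in[mn]$, the assignment $x_u\mapsto X^{(t)}_u$ defines a homomorphism
\[
\sigma_B^{(t)}\colon R^{(t)}\to T_B
\]
whose kernel is an $\cH$-prime. The map $B\mapsto\ker\sigma_B^{(mn)}$ is a bijection from the Cauchon diagrams to the $\cH$-primes of $\qmatrix$.\qed
\end{thm}

From now on we fix $B$ and $t$, and write $\sigma=\sigma_B^{(t)}$ and $K_t=\ker\sigma$. We let $W$ be the set of white coordinates \emph{in $\Lambda$}.

\section{Paths}\label{sec:paths}

\subsection{Generators as Sums over Paths}

\begin{defn}
A \emph{path of type $u=(i,j)$} is a sequence of white coordinates
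\[
P=(g_0,h_1,g_1,\dots,h_k,g_k),\qquad k\ge0,
\]
such that $g_0$ is in row $i$, $g_k$ is in column $j$, and each $h_l$ belongs to $\Lambda$, lies below $g_{l-1}$ in the same column, and lies to the right of $g_l$ in the same row. The $g_l$ are its \emph{$\Gamma$-turns} and the $h_l$ are its \emph{\Le-turns}. Its \emph{weight} is
\[
w(P)=z_{g_0}z_{h_1}^{-1}z_{g_1}\cdots z_{h_k}^{-1}z_{g_k}.
\]
\end{defn}

We draw $P$ as a staircase that arrives from the right along row $i$, moves left and down, changes direction exactly at its turns, and departs downward along column $j$. Every turn is $\ge u$. If $u\in\Lambda$, then all turns lie in $W$, since $g_{l-1},g_l\le h_l$. If $u\notin\Lambda$, then $k=0$, so the only possible path is $(u)$.

The next statement identifies $\sigma$ with the map used in \cite{paths}.

\begin{prop}\label{pathsum}
For every coordinate $u$, $\sigma(x_u)$ is the sum of the weights of the paths of type $u$.
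\end{prop}

\begin{proof}
For $t=1$ no \Le-turn is possible, and the statement is the definition of $X^{(1)}$. Let $t>1$ and let $(r,s)$ be the latest coordinate of $\Lambda_t$. Call a path \emph{old} if it is a path for $\Lambda_{t-1}$. A new path of type $(i,j)$ has its last \Le-turn at $(r,s)$, so there are none unless $(r,s)$ is white and $(i,j)\ll(r,s)$. In that case a new path is an old path of type $(i,s)$ followed by turns at $(r,s)$ and $(r,j)$.

If $(r,j)$ is white, every old path of type $(i,s)$ extends in this way. Indeed, its last $\Gamma$-turn is above row $r$, as otherwise the preceding \Le-turn would be later than $(r,s)$. Finally, $X^{(t-1)}_{r,j}$ is $z_{r,j}$ or $0$ according as $(r,j)$ is white or black. So the new paths contribute the second term of \eqref{restore}.
\end{proof}

Two consequences will be needed. First, a path is determined by its $\Gamma$-turns, so the weights in this sum are nonzero multiples of distinct Laurent monomials. Second, $\sigma$ respects the grading by row and column sums, so $K_t$ is homogeneous.

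\subsection{The Map $\tau$}

\begin{defn}\label{taudef}
A \emph{border point} is a point $d\in\Z^2\setminus\Lambda$ with $d-(1,1)\in\Lambda$. If $d$ is a border point or an element of $\Lambda$, let $\tau d$ be the largest white coordinate $\ll d$ with respect to $\le$. If there is no white coordinate $\ll d$, put $\tau d=0=(0,0)$. We also put $\tau0=0$.
\end{defn}

The largest element exists because the white coordinates are closed under $\vee$. Note that $\tau d\in W\cup\{0\}$ and that $\tau$ preserves $\le$.

\begin{lem}\label{pushing}
Let $P$ be a path of type $u\in\Lambda$.
\begin{enumerate}
\item If $d\gg u$ is a border point, then $P$ has a $\Gamma$-turn $\le\tau d$.
\item If $P$ has a $\Gamma$-turn $\le v$, where $v\in W$ is not on the staircase of $P$, then $P$ has a $\Gamma$-turn $\le\tau v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $g_l$ be the last $\Gamma$-turn with $\row g_l<\row d$. If it is the last turn of $P$, then $\col g_l=\col u<\col d$. Otherwise $\row h_{l+1}\ge\row d$, while $h_{l+1}\not\ge d$ because $d\notin\Lambda$, so $\col g_l=\col h_{l+1}<\col d$. In both cases $g_l\ll d$.

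(2) Suppose that $g_l\le v$ but no $\Gamma$-turn is $\ll v$. Then $g_l$ shares a row or a column with $v$, say a row. If $l>0$, then $g_{l-1}\not\ll v$ gives $\col v\le\col h_l$. So, for any $l$, the point $v$ is on the horizontal segment or ray that ends at $g_l$, a contradiction. The column case is symmetric.
\end{proof}

\section{Generators of $\cH$-Primes}\label{sec:gens}

\subsection{Quantum Minors}

\begin{defn}\label{minordef}
For $I=\{i_1<\dots<i_k\}\subseteq[m]$ and $J=\{j_1<\dots<j_k\}\subseteq[n]$ with $k\geq1$, the \emph{(quantum) minor} $[I\,|\,J]\in R^{(t)}$ is
\[
[I\,|\,J]=\sum_{\pi\in S_k}(-q)^{\ell(\pi)}x_{i_1,j_{\pi(1)}}\cdots x_{i_k,j_{\pi(k)}},
\]
where $\ell(\pi)$ counts inversions. Its \emph{diagonal} is the chain $(i_1,j_1)\ll\dots\ll(i_k,j_k)$, and its \emph{maximum coordinate} is $(i_k,j_k)$.
\end{defn}

If the maximum coordinate is in $\Lambda$, then the submatrix $Y=[x_{i,j}]_{i\in I,j\in J}$ satisfies the relations of $k\times k$ quantum matrices. The quantum Laplace expansion \cite[Corollary 4.4.4]{pw}, in our convention for $q$, then states that
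\begin{equation}\label{laplace}
YY^*=[I\,|\,J]\cdot\mathrm{Id}_k,\qquad\text{where }Y^*_{a,b}=(-q)^{a-b}\,[I\setminus i_b\,|\,J\setminus j_a]
\end{equation}
and the empty minor is $1$.

\begin{prop}\label{vanishing}
Let $u_k\ll\dots\ll u_1$ be a chain in $\Lambda$, and let $d\gg u_1$ be a border point. If $\tau^kd\not\ge u_k$, then the minor $[I\,|\,J]$ with this chain as its diagonal belongs to $K_t$.
\end{prop}

\begin{proof}
Let $V=\{\tau d,\dots,\tau^{k-1}d\}\setminus\{0\}$, and let $P$ be a path whose type is in $I\times J$. If its staircase missed $V$, then Lemma~\ref{pushing} would give a $\Gamma$-turn $\le\tau^kd$. This is impossible, since all turns of $P$ are $\ge u_k$. As $V$ is a chain for $\ll$, the staircase meets $V$ in exactly one point $v$.

Cut $P$ at $v$ into a head and a tail. Weight each piece by the product of the factors of $w(P)$ at its turns other than $v$. Multiply the weight of the head on the right by $z_v$ if it reaches $v$ horizontally, and the weight of the tail on the left by $z_v^{-1}$ if it leaves $v$ horizontally. The product of the two weights is then $w(P)$. Since $v\in W$, any head from row $i$ to $v$ can be joined to any tail from $v$ to column $j$. Proposition~\ref{pathsum} therefore gives
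\[
\sigma(x_{i,j})=\sum_{v\in V}C_{i,v}D_{v,j}\qquad(i\in I,\ j\in J),
\]
where $C_{i,v}$ and $D_{v,j}$ are the total weights of these heads and tails.

Thus the $k\times k$ matrix $\sigma(Y)=CD$ has rank at most $|V|<k$ over the division ring of fractions of $T_B$, and so has no right inverse. By \eqref{laplace}, $\sigma([I\,|\,J])=0$.
\end{proof}

\subsection{Gr\"obner Bases}

\begin{defn}\label{orderdef}
For $L,M\in\mat$, write $L\prec M$ if $L_u<M_u$ at the earliest coordinate $u$ where they differ. This \emph{matrix lexicographic order} is total and compatible with addition. The \emph{leading term} of a nonzero $a\in R^{(t)}$ is the monomial $\bx^M$ occurring in $a$ for which $M$ is largest. We say that $\bx^L$ \emph{divides} $\bx^M$ if $L_u\le M_u$ for all $u$. A finite set $G$ of nonzero elements of an ideal $K$ is a \emph{Gr\"obner basis} for $K$ if the leading term of every nonzero element of $K$ is divisible by the leading term of a member of $G$.
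\end{defn}

The leading term of a minor is the product of the generators on its diagonal. Since $x_{i,l}x_{k,j}$ is smaller than $x_{i,j}x_{k,l}$ for $(i,j)\ll(k,l)$, the leading term of $\bx^L\bx^M$ is $\bx^{L+M}$. The usual division algorithm then shows that a Gr\"obner basis generates $K$ both as a right ideal and as a left ideal; see \cite[Chapter 2]{bgv}.

For $L\in\mat$, define $\widehat L\in\mat$ by
\begin{equation}\label{hat}
\widehat L_p=\sum_{u\ge p}L_u.
\end{equation}
If $E_u$ is the matrix unit at $u$, then the $p$-entry of $\widehat E_u$ is $[p\le u]$.

\begin{lem}\label{hatlemma}
If $L\prec M$ have the same row and column sums, then $\widehat L\prec\widehat M$.
\end{lem}

\begin{proof}
The rows and columns of $N=M-L$ sum to zero. Its earliest nonzero entry $N_{i,j}$ is positive, and so $i<m$ and $j<n$. By inclusion--exclusion, $\widehat N_p=\sum_{u\ll p}N_u$. This vanishes for $p$ earlier than $(i+1,j+1)$ and equals $N_{i,j}$ for $p=(i+1,j+1)$.
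\end{proof}

\subsection{The Sets $F_p$}

In this section we fix a subset $S\subseteq\Lambda$.

\begin{defn}\label{Fdef}
For each coordinate $p$ define, recursively in $\row p$,
\[
F_p=\{v\in W\mid v\ge p,\text{ and }\tau v\in F_u\text{ for all $u\in S$ with $u\ll p$}\}.
\]
Call $S$ \emph{unobstructed} if $\tau d\in F_u$ for every $u\in S$ and every border point $d\gg u$.
\end{defn}

Clearly $F_u\subseteq F_p$ when $p\le u$. Since $\tau$ preserves $\le$, induction shows that each $F_p$ is \emph{upward closed}: if $v\in F_p$ and $v\le v'\in W$, then $v'\in F_p$.

\begin{lem}\label{obstructed}
If $S$ contains the diagonal of no minor in $K_t$, then $S$ is unobstructed.
\end{lem}

\begin{proof}
Suppose that $\tau d\notin F_{u_1}$ for some $u_1\in S$ and some border point $d\gg u_1$. Whenever $\tau^ld\notin F_{u_l}$ and $\tau^ld\ge u_l$, the definition supplies $u_{l+1}\in S$ with $u_{l+1}\ll u_l$ and $\tau^{l+1}d\notin F_{u_{l+1}}$. This process must stop, at some $k$ with $\tau^kd\not\ge u_k$. Now apply Proposition~\ref{vanishing}.
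\end{proof}

\begin{lem}[Exchange]\label{exchange}
Let $g\le h$ be elements of $W$ in the same row, and let $p,u$ be coordinates with $\col p\le\col u$. If
\[
g\in F_u,\qquad\tau h\notin F_u,\qquad h\in F_p,
\]
then $g\in F_p$. The same holds with rows and columns interchanged.
\end{lem}

\begin{proof}
Take a counterexample $(g,h,p,u)$ with $\row g$ least. We have $g\ge p$, because $\row g=\row h\ge\row p$ and $\col g\ge\col u\ge\col p$. So there is $p'\in S$ with $p'\ll p$ and
\[
\tau g\notin F_{p'},\qquad\tau h\in F_{p'}.
\]
Since $g\in F_u$, we cannot have $p'\ll u$. As $\col p'<\col u$, this gives $\row p'\ge\row u$. Nor can we have $\tau h\ll g$, since then $\tau h\le\tau g$ and $F_{p'}$ is upward closed. As $\row\tau h<\row g$, this gives $\col\tau h\ge\col g$. Hence
\[
\row\tau h\ge\row p'\ge\row u,\qquad\col\tau h\ge\col g\ge\col u.
\]

Thus $\tau h\ge u$, although $\tau h\notin F_u$. So there is $u'\in S$ with $u'\ll u$ and
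\[
\tau^2h\notin F_{u'},\qquad\tau g\in F_{u'}.
\]
Since $\tau h\in F_{p'}$, we cannot have $u'\ll p'$. As $\row u'<\row u\le\row p'$, this gives $\col p'\le\col u'$. Nor can we have $\tau g\ll\tau h$, since then $\tau g\le\tau^2h$. As $\tau g\le\tau h$ and $\col\tau g<\col g\le\col\tau h$, this puts $\tau g$ and $\tau h$ in the same row.

Therefore $(\tau g,\tau h,p',u')$ is a counterexample in a higher row, a contradiction. The argument treats $W$ and $\tau$ only through their order properties, so it also proves the transposed statement.
\end{proof}

For a path $P$ and a coordinate $p$, put
\begin{equation}\label{delta}
\delta_p(P)=\#\{\text{$\Gamma$-turns of $P$ in $F_p$}\}-\#\{\text{\Le-turns of $P$ in $F_p$}\}.
\end{equation}

\begin{prop}\label{degrees}
Let $u\in\Lambda$.
\begin{enumerate}
\item Every path $P$ of type $u$ satisfies $\delta_p(P)\le[p\le u]$ for all $p$.
\item If $S$ is unobstructed and $u\in S$, then there is a path $P_u$ of type $u$ with $\delta_p(P_u)=[p\le u]$ for all $p$.
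\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $P=(g_0,h_1,\dots,g_k)$ and recall that $F_p$ is upward closed. Pairing each $h_l$ with $g_l$ gives $\delta_p(P)\le[g_0\in F_p]$, and pairing it with $g_{l-1}$ gives $\delta_p(P)\le[g_k\in F_p]$. If both $g_0$ and $g_k$ are in $F_p$, then $p\le u$.

(2) Let $e$ be the last coordinate of $\Lambda$ in the row of $u$. Then $d=e+(1,1)$ is a border point with $d\gg u$, so $\tau d\in F_u$. Since $u\le\tau d\le e$, the set $F_u$ meets the row of $u$. In the same way it meets the column of $u$.

List the minimal elements of $F_u$ from top to bottom as $g_0,\dots,g_k$. Their rows strictly increase and their columns strictly decrease, with $g_0$ in the row of $u$ and $g_k$ in its column. Put $h_l=g_{l-1}\vee g_l$, which is white and $\gg u$. The coordinate $h_l-(1,1)$ is in a higher row than $g_l$, so $h_l$ is either in $\Lambda$ or a border point. None of $g_0,\dots,g_k$ is $\ll h_l$, whence
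\begin{equation}\label{rim}
\tau h_l\notin F_u.
\end{equation}
Because $S$ is unobstructed, $h_l$ is therefore in $\Lambda$. So $P_u=(g_0,h_1,\dots,g_k)$ is a path of type $u$, and all of its turns are in $F_u$.

If $p\le u$, then $F_u\subseteq F_p$ and $\delta_p(P_u)=1$. For every other $p$ it suffices, by (1), to show that $\delta_p(P_u)\ge0$. There are three cases.
\begin{itemize}
\item If $\col p\le\col u$, then $h_l\in F_p$ implies $g_l\in F_p$, by \eqref{rim} and Lemma~\ref{exchange}.
\item If $\row p\le\row u$, then $h_l\in F_p$ implies $g_{l-1}\in F_p$, by the transposed lemma.
\item If $u\ll p$, then no $h_l$ is in $F_p$, by \eqref{rim} and the definition of $F_p$.
\end{itemize}
In each case $F_p$ contains at least as many $\Gamma$-turns as \Le-turns.
\end{proof}

\begin{ex}
Let $m=n=3$, $t=9$ and $B=\{(1,1)\}$, so that $\tau(3,3)=(2,2)$ and $\tau(2,2)=0$. The set $S=\{(1,1),(2,2)\}$ is unobstructed. It has $F_{(1,1)}=W$ and $F_{(2,2)}=\{(2,3),(3,2),(3,3)\}$, and its paths are
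\[
P_{(1,1)}=\big((1,2),(2,2),(2,1)\big),\qquad P_{(2,2)}=\big((2,3),(3,3),(3,2)\big).
\]
If we add $(3,3)$ to $S$, then $F_{(3,3)}$ is empty and the border point $d=(4,4)$ is an obstruction. Here $\tau^3d=0$, and Proposition~\ref{vanishing} shows that the quantum determinant lies in $K_9$.
\end{ex}

\subsection{The Main Theorem}

\begin{thm}[Casteels {\cite[Theorem 4.4.1]{paths}}]\label{main}
Let $B$ be a Cauchon diagram, let $t\in[mn]$, and let $K_t=\ker\sigma_B^{(t)}$. Let $G_t$ consist of the generators $x_u$ with $u\in B\setminus\Lambda_t$ and the minors in $K_t$ whose maximum coordinate is in $\Lambda_t$. Then $G_t$ is a Gr\"obner basis for $K_t$, as a right ideal and as a left ideal, with respect to the matrix lexicographic order.
\end{thm}

\begin{proof}
There is no path of type $u\in B\setminus\Lambda$, so $G_t\subseteq K_t$. Suppose that a nonzero $a\in K_t$ has a leading term $\bx^M$ that is divisible by the leading term of no member of $G_t$. Since $K_t$ is homogeneous, we may assume that
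\[
a=\bx^M+\sum_{L\prec M}\alpha_L\bx^L,
\]
where every $L$ has the same row and column sums as $M$. Put $S=\{u\in\Lambda\mid M_u>0\}$. By Lemma~\ref{obstructed}, $S$ is unobstructed. Moreover, every $u\notin\Lambda$ with $M_u>0$ is white.

Grade $T_B$ by the totally ordered group $(\mat,\prec)$, declaring that
\[
(\deg z_v)_p=\begin{cases}[v\in F_p]&\text{if }v\in W,\\ [p\le v]&\text{if $v$ is white and }v\notin\Lambda.\end{cases}
\]
For nonzero $f\in T_B$, let $\deg f$ be the largest degree of a monomial occurring in $f$, and put $\deg0=-\infty$. Since $T_B$ is a domain, $\deg(ff')=\deg f+\deg f'$.

We claim that
\begin{equation}\label{key}
\deg\sigma(x_u)\preceq\widehat E_u\quad\text{for all $u$, with equality if }M_u>0.
\end{equation}
For $u\notin\Lambda$ this is clear, as $\sigma(x_u)$ is $z_u$ or $0$ according as $u$ is white or black. For $u\in\Lambda$, a path $P$ of type $u$ has $(\deg w(P))_p=\delta_p(P)$. By Proposition~\ref{degrees}, $\deg w(P)$ is at most $\widehat E_u$ in every entry, and if $M_u>0$ then $\deg w(P_u)=\widehat E_u$. There is no cancellation in the sum of Proposition~\ref{pathsum}, so \eqref{key} follows.

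Now \eqref{key} and Lemma~\ref{hatlemma} give, for every $L$ in the sum,
\[
\deg\sigma(\bx^L)\preceq\widehat L\prec\widehat M=\deg\sigma(\bx^M).
\]
Hence $\sigma(a)$ has degree $\widehat M$ and is nonzero. This contradicts $a\in K_t$.
\end{proof}

\subsection{Conclusions}

Taking $t=mn$ in Theorems~\ref{cauchon} and~\ref{main} recovers the conjecture of Goodearl and Lenagan, in the sharpened form given in \cite{paths}. To obtain that form, note that the leading term of one minor divides that of another exactly when the first diagonal is contained in the second.

\begin{cor}
Every $\cH$-prime $K$ of $\qmatrix$ is generated by quantum minors, both as a right ideal and as a left ideal. The minors in $K$ whose diagonals are minimal under inclusion form a minimal Gr\"obner basis for $K$.\qed
\end{cor}

\begin{rem}
The proof also gives a direct test for leading terms. A monomial $\bx^M$ is the leading term of no element of $K_t$ if and only if the support of $M$ avoids $B\setminus\Lambda$ and meets $\Lambda$ in an unobstructed set. The proof of Theorem~\ref{main} gives one direction, and Lemma~\ref{obstructed} gives the other.
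\end{rem}

\section*{Appendix}

The notation used in the proof of Theorem~\ref{main} is introduced in the following places.
\begin{description}
\item[$\le$, $\ll$, $\vee$, earlier, later] Start of Section~\ref{sec:basics}.
\item[$\Lambda$, $R^{(t)}$, $\bx^M$] Section 2.1.
\item[$T_B$, $z_v$, $\sigma$, $K_t$, $W$] Section 2.2.
\item[Path, type, turn, $w(P)$] Section 3.1.
\item[Border point, $\tau$] Definition~\ref{taudef}.
\item[Minor, diagonal, maximum coordinate] Definition~\ref{minordef}.
\item[$\prec$, leading term, Gr\"obner basis] Definition~\ref{orderdef}.
\item[$\widehat L$, $E_u$] Equation~\eqref{hat}.
\item[$F_p$, unobstructed] Definition~\ref{Fdef}.
\item[$\delta_p$, $P_u$] Equation~\eqref{delta} and Proposition~\ref{degrees}.
\end{description}

\end{document}
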